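\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title[Contractible complexes on equivalence relations]{The structurability problem for finite-dimensional contractible complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Structurability of countable Borel equivalence relations by contractible simplicial complexes of dimension at most $n$ passes down along Borel reductions, and the complexes can always be taken locally finite. For $n\geq 2$, unlike in the treeable case, no single countable group and no single locally finite complex accounts for all such relations.
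\end{abstract}

\maketitle

A countable Borel equivalence relation has dimension at most $n$ if each of its classes can be made, in a Borel way, into the vertex set of a contractible simplicial complex of dimension at most $n$. For $n=1$ this is treeability. Jackson, Kechris and Louveau \cite{jkl} proved that treeability passes down along Borel reductions, that treeings can be taken locally finite, and that every treeable relation embeds in one given by a free action of the free group $\mathbb{F}_2$, whose classes all carry the same tree. The study of higher dimensions goes back to Gaboriau \cite{gaboriau}. Chen \cite{chen} obtained locally finite complexes in every dimension after enlarging the underlying space, and posed four problems asking whether the one-dimensional results hold in dimension $n$. For background on countable Borel equivalence relations, see \cite{kechris}.

In this paper we solve the first two problems positively (Theorem \ref{main}) and the fourth negatively (Corollary \ref{no group}), for every $n\geq 2$. The third asks for a single complex that serves for all relations of dimension at most $n$. We show that no locally finite complex does so. We do not decide the third problem for complexes with vertices of infinite degree.

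Section \ref{sec-definitions} contains the definitions, Chen's problems, and the statements of our two theorems. In Section \ref{sec-models} we pass to complexes with extra vertices, and in Section \ref{sec-preparation} we prepare to remove those vertices. The removal is carried out in Section \ref{sec-proof}, which proves Theorem \ref{main}. After counting some finite graphs in Section \ref{sec-counting}, we apply Theorem \ref{main} to free group actions in Section \ref{sec-application} and obtain the negative answers.

\section{Simplicial Complexes, Structurings, and Dimension}\label{sec-definitions}

\begin{definition}
A \emph{complex} on a set $V$ is a family $K$ of nonempty finite subsets of $V$, called \emph{simplices}, which contains all singletons and is closed under taking nonempty subsets.
\begin{enumerate}
\item $K$ is an \emph{$n$-complex} if every simplex has at most $n+1$ elements. A \emph{graph} is a $1$-complex.
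\item $K$ is \emph{locally finite} if every vertex lies in finitely many simplices.
\item $K$ is \emph{Borel} if $V$ is a standard Borel space and $K$ is a Borel subset of the space of finite subsets of $V$.
\end{enumerate}
\end{definition}

Topological terms refer to the geometric realization, and $\dist$ denotes distance in the $1$-skeleton. If $f$ is a map defined on $V$, then $f(K)=\{f(\sigma)\mid\sigma\in K\}$. If $d\notin V$, then $d*K$ is the cone on $K$ with apex $d$. Subgraphs need not be induced.

\begin{definition}
Let $E$ and $F$ be countable Borel equivalence relations on standard Borel spaces $X$ and $Y$, and let $\varphi\colon X\to Y$ be Borel. Then $\varphi$ is a \emph{reduction} if $xEx'\Leftrightarrow\varphi(x)F\varphi(x')$, and an \emph{embedding} if it is also injective. It is a \emph{weak reduction} if it is countable-to-one and $xEx'\Rightarrow\varphi(x)F\varphi(x')$. We write $E\leq_B F$, $E\sqsubseteq_B F$ and $E\leq_B^w F$ when a map of the respective kind exists.
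\end{definition}

Every reduction is a weak reduction, and $E\subseteq F$ implies $E\leq_B^w F$.

\begin{definition}
$E$ is \emph{structurable} by a class $\mathcal{K}$ of complexes if there is a Borel complex $K$ on $X$ such that every simplex lies in one $E$-class, and the restriction of $K$ to each $E$-class belongs to $\mathcal{K}$. We write $\dim E\leq n$ if $E$ is structurable by contractible $n$-complexes.
\end{definition}

\begin{thm}\cite[3.3, 3.12, 3.17]{jkl}\label{jkl}
Suppose that $\dim F\leq 1$.
\begin{enumerate}
\item If $E\leq_B F$ or $E\subseteq F$, then $\dim E\leq 1$.
\item $F$ is structurable by locally finite trees.
\item $F$ embeds in the orbit relation of a free Borel action of $\mathbb{F}_2$.
\end{enumerate}
\end{thm}

\begin{thm}\cite{chen}\label{chen}
If $\dim F\leq n$, then $F$ embeds in a countable Borel equivalence relation which is structurable by locally finite contractible $n$-complexes.
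\end{thm}

In fact Chen bounds the vertex degrees in terms of $n$. His problems are as follows.

\begin{question}\cite[Problems 1--4]{chen}\label{problems}
\begin{enumerate}
\item If $E\sqsubseteq_B F$ and $\dim F\leq n$, is $\dim E\leq n$?
\item If $\dim E\leq n$, is $E$ itself structurable by locally finite contractible $n$-complexes?
\item Is there a countable contractible $n$-complex $S_n$ such that every $E$ with $\dim E\leq n$ embeds in a relation structurable by copies of $S_n$?
\item Is there a countable group $\Gamma_n$ with an $n$-dimensional $K(\Gamma_n,1)$ such that every $E$ with $\dim E\leq n$ embeds in the orbit relation of a free Borel action of $\Gamma_n$?
\end{enumerate}
\end{question}

The difficulty in (1) and (2) is that the vertex set is prescribed. Contracting edges need not leave a complex simplicial, while subdividing creates new vertices, and if $E$ has an invariant probability measure then there are no spare points to put them on. The following theorem answers both questions.

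\begin{thm}\label{main}
Let $n\geq 1$, and let $E$ and $F$ be countable Borel equivalence relations with $E\leq_B^w F$ and $\dim F\leq n$. Then $E$ is structurable by locally finite contractible $n$-complexes.
\end{thm}

Our answers to (4), and to (3) for locally finite $S_n$, come from the next theorem.

\begin{thm}\label{second}
For every connected locally finite graph $S$, there is a countable Borel equivalence relation $E$ with $\dim E\leq 2$ such that $E\not\leq_B^w F$ whenever $F$ is structurable by copies of $S$. Moreover, $E$ is the orbit relation of a free probability measure preserving action of a finitely generated group.
\end{thm}

\section{The models of an equivalence relation}\label{sec-models}

We use the Lusin--Novikov theorem throughout, usually without comment. It makes images of Borel sets under countable-to-one Borel maps Borel, and it lets us make Borel choices from Borel families of nonempty countable sets. It also provides, for each countable-to-one Borel map $p\colon V\to X$, a Borel map $V\to\N$ which is injective on every fiber of $p$. We need four other standard facts.
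\begin{itemize}
\item Every countable Borel equivalence relation is the union of the graphs of countably many Borel bijections (Feldman--Moore, see \cite{kechris}).
\item Every locally finite Borel graph has a proper Borel coloring with colors in $\N$ \cite{kst}.
\item If all classes of $E$ are infinite, then $E$ contains the graph of a Borel involution without fixed points \cite[Proposition 7.4]{km}.
\item If $H$ is a subcomplex of a CW complex $K$ and $f\colon H\to P$ is a homotopy equivalence, then so is the natural map $K\to P\cup_f K$ (the gluing lemma, see \cite[Chapter 0]{hatcher}).
\end{itemize}

The next definition allows extra vertices. It is a Borel form of the complexes used in \cite{gaboriau}.

\begin{definition}
Let $E$ be a countable Borel equivalence relation on $X$. An \emph{$n$-model} of $E$ is a triple $(V,p,K)$, where $K$ is a Borel $n$-complex on $V$ and $p\colon V\to X$ is a countable-to-one Borel map, such that
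\begin{enumerate}
\item $p$ maps each simplex into one $E$-class; and
\item for each $E$-class $C$, the restriction $K_C$ of $K$ to $p^{-1}(C)$ is contractible, and in particular nonempty.
\end{enumerate}
The model is \emph{locally finite} if $K$ is.
\end{definition}

\begin{lemma}\label{pullback}
If $E\leq_B^w F$ and $\dim F\leq n$, then $E$ has a locally finite $n$-model.
\end{lemma}

\begin{proof}
By Theorem \ref{chen}, we may assume that $\dim F\leq n$ is witnessed by a locally finite complex $L$ on the space $Y$ of $F$. Let $\varphi\colon X\to Y$ be a weak reduction, and let
$$R=\{(y,x)\in Y\times X\mid yF\varphi(x)\}.$$
Both coordinate projections are countable-to-one on $R$. Choose a Borel map $\iota\colon R\to\N$ which is injective in $x$ for each fixed $y$, and put
$$V=\{(y,x)\in R\mid \iota(y,x)\leq\iota(y,x')\text{ for all }x'Ex\},\qquad p(y,x)=x.$$
For each $E$-class $C$, the first projection maps $p^{-1}(C)$ bijectively onto the $F$-class containing $\varphi(C)$. Pulling $L$ back along these bijections gives the required complex.
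\end{proof}

\section{A graph, a telescope, and a vertex map}\label{sec-preparation}

Throughout this section, $n\geq 2$ and $E$ is a countable Borel equivalence relation on $X$ whose classes are all infinite. As in the treatment of treeings in \cite{jkl}, we keep things locally finite by moving them onto sparser and sparser subsets of $X$.

\begin{lemma}\label{markers}
There are finite-to-one Borel maps $h,r_0,r_1,\ldots\colon X\to X$ whose graphs lie in $E$ and whose ranges are pairwise disjoint.
\end{lemma}

\begin{proof}
Fix a Borel linear order on $X$ and let $M_0=X$. Suppose that $M_k$ is Borel and meets every class in an infinite set. Let $s_k$ be a Borel involution of $M_k$ without fixed points whose graph lies in $E$. Put $u_k(x)=\min\{x,s_k(x)\}$ and $M_{k+1}=u_k(M_k)$. Then $M_{k+1}$ again meets every class in an infinite set. The map $s_k\circ u_k\circ\cdots\circ u_0$ is $2^{k+1}$-to-one, and its range is $M_k\setminus M_{k+1}$. List these maps as $h,r_0,r_1,\ldots$.
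\end{proof}

Fix such maps, and let
$$D=h(X),\qquad B=X\setminus D.$$
Every $r_i$ takes its values in $B$. The points of $D$ are kept in reserve until Section \ref{sec-proof}, where they become apexes of cones. Call an indexed family of sets, or of graphs, \emph{point-finite} if each point belongs to its members for only finitely many indices.

\begin{lemma}\label{graph}
There is a locally finite Borel graph $G$ on $B$, each of whose edges lies in one $E$-class, with the following property. Let $(A_d)_{d\in D}$ be a point-finite Borel family of nonempty finite subsets of $B$, each lying in one $E$-class. Then there is a point-finite Borel family $(T_d)_{d\in D}$ of finite subtrees of $G$ such that every point of $A_d$ is a vertex of $T_d$.
\end{lemma}

\begin{proof}
Write $E$ as the union of the graphs of Borel bijections $g_0,g_1,\ldots$. The edges of $G$ are those of the following sets which have two elements:
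$$\{b,r_0(b)\},\qquad \{r_i(x),r_{i+1}(x)\},\qquad \{r_i(x),r_i(g_i(x))\}\qquad(b\in B,\ x\in X,\ i\in\N).$$
A point lies in the range of at most one $r_i$, and that map is finite-to-one. Hence $G$ is locally finite. For the same reason, the sets
$$\rho(b)=\{b,r_0(b),r_1(b),\ldots\}\qquad(b\in B)$$
form a point-finite family.

Each $\rho(b)$ spans a connected subgraph of $G$. If $b,b'\in B$ and $b'=g_i(b)$, then $r_i(b)$ and $r_i(b')$ are equal or adjacent. So $\bigcup_{b\in A_d}\rho(b)$ spans a connected subgraph, and in it we choose a finite tree $T_d$ containing $A_d$. A given point lies in finitely many sets $\rho(b)$, and each $b$ lies in finitely many sets $A_d$. Thus $(T_d)$ is point-finite.
\end{proof}

Fix this graph $G$. We next insert it into a model. The first step uses a telescope, a device of Whitehead which is also behind Theorem \ref{chen}.

\begin{lemma}\label{insert}
If $E$ has a locally finite $n$-model, then it has a locally finite $n$-model $(V,p,K)$ in which $V=B\sqcup W$, the map $p$ is the identity on $B$, and $G$ is a subcomplex of $K$.
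\end{lemma}

\begin{proof}
Let $(V_0,p_0,K_0)$ be the given model, and fix a Borel linear order on $V_0$. Let $K_1$ be the complex on $V_0\times\N$ generated by the copy of $K_0$ on $V_0\times\{0\}$, the edges $\{(v,j),(v,j+1)\}$, and the triangles
$$\{(u,j),(v,j),(v,j+1)\},\qquad\{(u,j),(u,j+1),(v,j+1)\}$$
for all edges $\{u,v\}$ of $K_0$ with $u<v$ and all $j\in\N$. Thus $K_1$ is the union of $K_0$ with the product of its $1$-skeleton and $[0,\infty)$. It is a locally finite $n$-complex, since $n\geq 2$, and it deformation retracts to $K_0$.

Choose a Borel map $a\colon B\to V_0$ with $p_0(a(x))Ex$, and a Borel map $t\colon B\to\N$ which is injective on the fibers of $a$. Then $x\mapsto\hat{x}=(a(x),t(x))$ is injective. Given an edge $e=\{x,y\}$ of $G$, put
$$j_e=\max\{t(x),\,t(y),\,\dist_{K_0}(a(x),a(y))\}.$$
Walk vertically from $\hat{x}$ up to $(a(x),j_e)$, follow a geodesic of $K_0$ at height $j_e$ to $(a(y),j_e)$, and descend to $\hat{y}$. Let $\gamma_e$ be a simple path from $\hat{x}$ to $\hat{y}$ contained in this walk.

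The family $(\gamma_e)$ is point-finite. Indeed, if $(v,i)$ lies on $\gamma_e$, then some endpoint $x$ of $e$ satisfies $t(x)\leq i$ and $\dist_{K_0}(a(x),v)\leq i$. This leaves finitely many possibilities for $\hat{x}$, hence for $x$, and hence for $e$.

Let $K_2$ be obtained from $K_1$ by adding each $x\in B$ as a new vertex, together with the edge $\{x,\hat{x}\}$. To obtain $K$, add for each edge $e=\{x,y\}$ of $G$ the edge $e$ itself, a new vertex $c_e$, and the cone from $c_e$ on the simple cycle formed by $\{x,\hat{x}\}$, $\gamma_e$, $\{\hat{y},y\}$ and $e$. Each such cone is a disk which meets $K_2$ in an arc of its boundary, and different disks meet only inside $K_2$. So $K$ deformation retracts to $K_2$, and hence to $K_0$. It is locally finite because $G$ is locally finite and $(\gamma_e)$ is point-finite. Finally, let $p(v,j)=p_0(v)$, let $p(x)=x$ for $x\in B$, and let $p(c_e)$ be an endpoint of $e$.
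\end{proof}

We cannot expect to map $V$ injectively into $X$. However, we can arrange injectivity on edges. In graph theory, a vertex map with this property is called a harmonious coloring.

\begin{lemma}\label{harmonious}
Let $(V,p,K)$ be as in Lemma \ref{insert}. There is a finite-to-one Borel map $f\colon V\to B$ such that
\begin{enumerate}
\item $f$ is the identity on $B$, and $f(v)Ep(v)$ for all $v\in V$;
\item $f$ is injective on each simplex; and
\item distinct simplices of positive dimension have distinct images.
\end{enumerate}
\end{lemma}

\begin{proof}
Call two distinct vertices \emph{close} if their distance in $K$ is at most $2$. Closeness defines a locally finite Borel graph, so we can partition $W$ into Borel sets $W_0,W_1,\ldots$, none of which contains two close vertices. Put $U_k=B\cup\bigcup_{l<k}W_l$. Fix a Borel map $m\colon V\to\N$ which is injective on the fibers of $p$. For $z\in X$, let the \emph{level} $\ell(z)$ be $i$ if $z\in r_i(X)$, and $-1$ if there is no such $i$.

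Let $f$ be the identity on $B$. On $W_k$, it will have the form
\begin{equation}
f(v)=r_{q(v)}(p(v)),\qquad q(v)=2^k\,3^{m(v)}\,5^{i(v)}\,7^{j(v)},\tag{$\dagger$}
\end{equation}
for Borel maps $i,j\colon W_k\to\N$ chosen by recursion on $k$. Any such $f$ satisfies (1). It is also finite-to-one: for $v\in W$, the point $f(v)$ determines $q(v)$, hence $m(v)$, and leaves finitely many possibilities for $p(v)$. During the recursion we maintain two conditions:
\begin{enumerate}
\item[(a)] close vertices of $U_k$ have distinct images;
\item[(b)] distinct edges of $K$ contained in $U_k$ have distinct images.
\end{enumerate}
Both hold for $U_0=B$. Suppose that they hold for $U_k$.

For $v\in W_k$, let $Z(v)$ consist of the following points:
\begin{itemize}
\item $f(u)$, for each $u\in U_k$ which is close to $v$;
\item each $z$ such that, for some neighbor $u\in U_k$ of $v$, the pair $\{f(u),z\}$ is the image of an edge contained in $U_k$.
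\end{itemize}
This set is finite, as $K$ is locally finite and $f$ is finite-to-one on $U_k$. Let $j(v)$ be the least natural number exceeding the levels of all points of $Z(v)$. Next, join distinct $v,v'\in W_k$ if they have respective neighbors $u,u'\in U_k$ with $f(u)=f(u')$. This graph on $W_k$ is locally finite and Borel, and we let $i$ be a proper Borel coloring of it. Now define $f$ on $W_k$ by $(\dagger)$. Since $q(v)\geq j(v)$, we have
\begin{equation}
\ell(f(v))>\ell(z)\qquad\text{for all }z\in Z(v).\tag{$\ddagger$}
\end{equation}

Condition (a) for $U_{k+1}$ follows from $(\ddagger)$, since no two vertices of $W_k$ are close. For (b), note that every new edge has the form $\{u,v\}$ with $u\in U_k$ and $v\in W_k$. By $(\ddagger)$, its image is not the image of an edge contained in $U_k$. Suppose that it has the same image as a new edge $\{u',v'\}$, where $v'\in W_k$. By $(\ddagger)$ again, $f(v)$ and $f(v')$ are both the point of larger level in this image. Hence $f(v)=f(v')$ and $f(u)=f(u')$. The first equality gives $i(v)=i(v')$, and then the second gives $v=v'$, because $i$ is proper. So $u$ and $u'$ are equal or close, and (a) gives $u=u'$.

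This completes the recursion, and (a) implies (2). For (3), suppose that $f(\sigma)=f(\tau)$, where $\sigma$ and $\tau$ have positive dimension. Every edge of $\sigma$ has the same image as some edge of $\tau$, and so is an edge of $\tau$ by (b). Thus $\sigma\subseteq\tau$, and by symmetry $\sigma=\tau$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

Let $\varphi$ be a weak reduction from $E$ to $F$. The union of the finite $E$-classes is Borel, and a Borel linear order turns each of these classes into a path. So we may assume that every $E$-class is infinite.

\subsection{Case I: $n=1$}
Define $xE'x'$ if $\varphi(x)F\varphi(x')$. Then $E'$ is a countable Borel equivalence relation with $E\subseteq E'\leq_B F$, and Theorem \ref{jkl} applies.

\subsection{Case II: $n\geq 2$}
We keep the notation of Section \ref{sec-preparation}. Lemmas \ref{pullback} and \ref{insert} give a locally finite $n$-model $(V,p,K)$ with $V=B\sqcup W$ and $G\subseteq K$. Let $f$ be as in Lemma \ref{harmonious}. Then $f(K)$ is a locally finite Borel $n$-complex on $B$, and it differs from $K$ only in that some vertices have been identified. These identifications create one loop for each $w\in W$. We will kill these loops, and nothing else, by attaching cones.

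For $w\in W$, choose in a Borel way a neighbor $\pi(w)$ which is nearer to $B$ than $w$ is, and put $e_w=\{w,\pi(w)\}$. These edges are distinct, and none of them belongs to $G$. They form a forest on $V$ in which every component has exactly one vertex in $B$. Let $H$ be the union of this forest with $G$. Then $H$ is a subcomplex of $K$ containing every vertex, and $G$ is a deformation retract of $H$.

For $d\in D$, let
$$W_d=\{w\in W\mid h(f(w))=d\},\qquad A_d=\{r_0(d)\}\cup\bigcup_{w\in W_d}f(e_w).$$
The sets $W_d$ are finite, and each $w\in W$ lies in exactly one of them. Each $A_d$ is a nonempty finite subset of $B$ lying in the class of $d$. The family $(A_d)$ is point-finite, because $r_0$ is finite-to-one and each point lies in $f(e_w)$ for only finitely many $w$. Let $(T_d)$ be the family of trees given by Lemma \ref{graph}. Let $Q_d$ be the finite graph obtained from $T_d$ by adding the edges $f(e_w)$ for $w\in W_d$, and note that $Q_d\subseteq f(H)$. Define
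$$L=f(K)\cup\bigcup_{d\in D}d*Q_d,\qquad P=f(H)\cup\bigcup_{d\in D}d*Q_d.$$

Then $L$ is a Borel $n$-complex on $B\cup D=X$, and each of its simplices lies in one $E$-class. It is locally finite, since $f(K)$ is locally finite and the $Q_d$ form a point-finite family of finite graphs. It remains to show that the restriction of $L$ to each class is contractible. Fix a class $C$. From now on, $G$, $H$, $K$, $P$ and $L$ denote the parts of these complexes which lie over $C$.

\begin{claim*}
The map $f\colon H\to P$ is a homotopy equivalence.
\end{claim*}

\begin{proof}
Let $P'=G\cup\bigcup_d d*T_d$, where $d$ ranges over $D\cap C$. Each cone $d*T_d$ deformation retracts to its base, because that base is a tree. Distinct cones meet only in $G$, so $P'$ deformation retracts to $G$.

We obtain $P$ from $P'$ by adding, for each such $d$ and each $w\in W_d$, the edge $f(e_w)$ and the triangle $f(e_w)\cup\{d\}$. By Lemma \ref{harmonious}, the edges $f(e_w)$ are distinct and do not belong to $f(G)=G$. Hence each of them lies outside $P'$ and belongs to exactly one triangle of $P$. The other two edges of that triangle are in $P'$. Pushing all these triangles onto their other two edges, we see that $P$ deformation retracts to $P'$.

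Thus both inclusions $G\to H$ and $G\to P$ are homotopy equivalences. Since $f$ is the identity on $G$, the claim follows.
\end{proof}

Every simplex $\sigma\in K\setminus H$ has positive dimension. Its image lies in $B$, and the simplices of $P$ which lie in $B$ are exactly those of $f(H)$. So by Lemma \ref{harmonious}, the map $\sigma\mapsto f(\sigma)$ is a dimension-preserving bijection from $K\setminus H$ onto $L\setminus P$. In other words, $L$ is the space $P\cup_f K$ obtained by attaching $K$ to $P$ along $f\colon H\to P$. By the Claim and the gluing lemma, $L$ is homotopy equivalent to $K$, which is contractible. This proves Theorem \ref{main}. \qed

\section{Finite subgraphs and small cancellation}\label{sec-counting}

The proof of Theorem \ref{second} compares two counts of finite graphs, and then places a suitable sequence of graphs inside a group. Bonnet, Geniet, Tessera and Thomass\'e \cite{bgtt} used this combination to construct a group of infinite twin-width; see also Hume \cite{hume}. Since a Borel map is controlled only on a set of large measure, we need a count which survives the deletion of a fixed proportion of the vertices.

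\begin{definition}
A graph $\Theta$ with $N$ vertices \emph{almost embeds} in a graph $Z$ if, after deleting at most $N/20$ vertices, it becomes isomorphic to a subgraph of $Z$.
\end{definition}

\begin{lemma}\label{counting}
Let $Z$ be a locally finite graph on whose vertices $\Aut(Z)$ has finitely many orbits. For every sufficiently large integer $t$, there is a finite connected graph which does not almost embed in $Z$, and which has degrees at most $4$, diameter at most $2t$, and finite girth greater than $t/4$.
\end{lemma}

\begin{proof}
Put $N=2^{t+1}-1$ and $M=2^{t-1}$, so that $4M=N+1$.

We first bound the number of graphs which almost embed. Let $q$ be the number of vertex orbits of $Z$, and let $\Delta\geq 1$ bound its degrees. A connected subgraph with $m$ vertices is traced out by a walk of length at most $\Delta m$. After applying an automorphism, this walk starts at one of $q$ fixed vertices. So there are at most $q(\Delta+1)^{\Delta m}\leq c^m$ such subgraphs up to isomorphism, where $c=q(\Delta+1)^\Delta$. There are $2^N$ finite sequences of positive integers with sum at most $N$. Listing the sizes of the components, we see that $Z$ has at most $(2c)^N$ isomorphism types of subgraphs with at most $N$ vertices.

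A graph with $N$ vertices and degrees at most $4$ which almost embeds in $Z$ is determined by one of these types, together with a list of at most four neighbors for each deleted vertex. So the number of isomorphism types of such graphs is at most
$$(2c)^N(N+1)^{N/5}=N^{N/5+o(N)}.$$

We now construct more graphs than this, by the greedy method of Erd\H{o}s and Sachs \cite{es}. Start with the complete binary tree $T$ of depth $t$, which has $N$ vertices and diameter $2t$. Add $M$ edges one at a time. Each new edge must join two vertices which lie on no previously added edge, and whose distance in the current graph exceeds $t/4$. All degrees remain at most $4$, so a ball of radius $t/4$ has at most $5^{t/4}$ vertices, which is at most $M$ for large $t$. At each step at least $2M$ vertices are unused, so there are at least $2M\cdot M/2=M^2$ choices. We therefore obtain at least $M^{2M}/M!\geq M^M$ distinct graphs on the vertex set of $T$. Each has the required degrees and diameter. Each also has the required girth, as one sees by considering the last edge added to a cycle.

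Given a graph $\Theta$, an isomorphism from one of our graphs onto $\Theta$ is in particular an embedding of $T$ in $\Theta$, and this embedding determines our graph. If $\Theta$ has $N$ vertices and degrees at most $4$, there are at most $N4^N$ such embeddings. So our graphs represent at least
$$\frac{M^M}{N4^N}=N^{N/4-o(N)}$$
isomorphism types. For large $t$, one of them does not almost embed in $Z$.
\end{proof}

The next theorem combines Osajda's small cancellation labellings \cite{osajda} with two properties of graphical small cancellation presentations: the defining graphs embed in the Cayley graph, and the presentation is aspherical \cite{gruber}.

\begin{thm}\cite{osajda}\cite{gruber}\label{osajda}
Let $\Theta_0,\Theta_1,\ldots$ be finite connected graphs with uniformly bounded degrees, whose girths are finite and tend to infinity, and whose diameters are bounded by a constant multiple of their girths. Then there is a group $\Gamma$ with a finite generating set such that
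\begin{enumerate}
\item for infinitely many $k$, the Cayley graph of $\Gamma$ has a subgraph isomorphic to $\Theta_k$; and
\item $\Gamma$ has a $K(\Gamma,1)$ which is a countable CW complex of dimension at most $2$.
\end{enumerate}
\end{thm}

\section{Application to free actions}\label{sec-application}

We begin by applying Theorem \ref{main} to groups. No finiteness assumption is needed.

\begin{lemma}\label{groups}
Let $n\geq 1$, and suppose that the group $\Gamma$ has a $K(\Gamma,1)$ which is a countable CW complex of dimension at most $n$. Then the orbit relation $E$ of any free Borel action of $\Gamma$ on a standard Borel space $X$ is structurable by locally finite contractible $n$-complexes.
\end{lemma}

\begin{proof}
By \cite[Theorem 2C.5]{hatcher}, we may take the $K(\Gamma,1)$ to be a countable simplicial $n$-complex. Its universal cover $Y$ is a countable contractible $n$-complex on which $\Gamma$ acts freely. Let $Y_0$ be a set of representatives for the orbits of vertices. On $X\times Y_0$, define $(x,y)F(x',y')$ if $xEx'$.

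For $x\in X$, the formula $\theta_x(gy)=(g^{-1}x,y)$, where $g\in\Gamma$ and $y\in Y_0$, defines a bijection from the vertices of $Y$ onto an $F$-class. We have $\theta_{gx}=\theta_x\circ g^{-1}$, so the complex $\theta_x(Y)$ depends only on the orbit of $x$. The union of these complexes is Borel and shows that $\dim F\leq n$. Since $E\sqsubseteq_B F$, Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Number the orbits of $\Aut(S)$ on vertices by an initial segment of $\N$, and let $o(s)$ be the number of the orbit of $s$. For $k\in\N$, let $Z_k$ be the graph whose vertices are the pairs $(s,i)$ with $o(s)\leq k$ and $0\leq i\leq k$, and in which distinct vertices $(s,i)$ and $(s',i')$ are adjacent when $\dist_S(s,s')\leq k$. Then $Z_k$ is locally finite, and $\Aut(S)$ acts on it with finitely many vertex orbits. Apply Lemma \ref{counting}, with some $t\geq k$, to obtain a graph $\Theta_k$ which does not almost embed in $Z_k$. These graphs satisfy the hypotheses of Theorem \ref{osajda}. Let $\Gamma$ be the resulting group, and let $\Sigma$ be its finite generating set. We take the edges of the Cayley graph to be the pairs $\{g,\sigma g\}$ with $\sigma\in\Sigma$.

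Let $X$ be the free part of the shift action of $\Gamma$ on $[0,1]^\Gamma$, with the product measure $\mu$, and let $E$ be the orbit relation. By Lemma \ref{groups}, $\dim E\leq 2$.

Suppose that $\varphi$ is a weak reduction from $E$ to a relation $F$ whose classes carry a Borel structuring by copies of $S$. For a point $y$ in the space of $F$, define $o(y)=o(\psi(y))$, where $\psi$ is any isomorphism from the graph on the class of $y$ onto $S$. This does not depend on $\psi$. It is a Borel function of $y$, because by K\"onig's lemma two connected locally finite rooted graphs are isomorphic as soon as their rooted balls of each radius are. Choose a Borel map $m\colon X\to\N$ which is injective on the fibers of $\varphi$. Let $X_k$ be the set of $x\in X$ such that
$$o(\varphi(x))\leq k,\qquad m(x)\leq k,\qquad \dist(\varphi(x),\varphi(\sigma x))\leq k\ \text{ for all }\sigma\in\Sigma.$$
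These Borel sets increase to $X$. So we can fix $k$ such that $\mu(X_k)\geq 19/20$ and the Cayley graph contains a copy of $\Theta_k$. Let $A\subseteq\Gamma$ be the vertex set of this copy. Since $\mu$ is invariant,
$$\int_X\bigl|\{g\in A\mid gx\notin X_k\}\bigr|\,d\mu(x)\leq\frac{|A|}{20}.$$
Hence there is $x\in X$ for which $A'=\{g\in A\mid gx\in X_k\}$ omits at most $|A|/20$ elements of $A$.

Let $\psi$ be an isomorphism from the graph on the class of $\varphi(x)$ onto $S$, and consider the map
$$g\mapsto\bigl(\psi(\varphi(gx)),\,m(gx)\bigr)\qquad(g\in A').$$
It is injective, because the action is free and $m$ is injective on the fibers of $\varphi$. By the definition of $X_k$, it takes its values in $Z_k$ and sends adjacent vertices to adjacent vertices. Thus $\Theta_k$ almost embeds in $Z_k$, a contradiction.
\end{proof}

\begin{corollary}\label{no group}
Let $n\geq 2$.
\begin{enumerate}
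\item There is no connected locally finite complex $S_n$ such that every $E$ with $\dim E\leq n$ is weakly reducible to a relation structurable by copies of $S_n$.
\item There is no countable group $\Gamma_n$ such that every $E$ with $\dim E\leq n$ is weakly reducible to the orbit relation of a free Borel action of $\Gamma_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{second} to the $1$-skeleton of $S_n$. For (2), embed $\Gamma_n$ in a finitely generated group $\Lambda$, using the Higman--Neumann--Neumann theorem. A free Borel action of $\Gamma_n$ on $Y$ induces a free Borel action of $\Lambda$ on $\Lambda\times_{\Gamma_n}Y$, and the first orbit relation embeds in the second. The second is structurable by copies of a fixed locally finite Cayley graph of $\Lambda$. Now apply Theorem \ref{second} to this Cayley graph.
\end{proof}

Note that the corollary places no restriction on the dimension of $S_n$ or of $\Gamma_n$.

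A countable Borel equivalence relation is \emph{essentially free} if it is Borel reducible to the orbit relation of a free Borel action of a countable group. Thomas \cite{thomas} used Popa's cocycle superrigidity theorem to show that not all of them are. For each $n\geq 1$ there is a relation $U_n$ with $\dim U_n\leq n$ in which every relation of dimension at most $n$ embeds; see \cite{ck}. Combining this with Theorems \ref{jkl} and \ref{main} and Corollary \ref{no group}, we find that essential freeness first fails in dimension $2$.

\begin{corollary}
Let $n\geq 1$. For every countable Borel equivalence relation $E$,
$$\dim E\leq n\iff E\sqsubseteq_B U_n\iff E\leq_B U_n\iff E\leq_B^w U_n.$$
Moreover, $U_n$ is essentially free if and only if $n=1$.
\end{corollary}

The count in Lemma \ref{counting} depends on local finiteness, so the following part of Question \ref{problems} remains.

\begin{question}
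For $n\geq 2$, is there a countable contractible $n$-complex $S_n$, necessarily not locally finite, such that $U_n$ embeds in a relation structurable by copies of $S_n$?
\end{question}

\end{document}
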